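\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\CB}{\mathscr{CB}}
\newcommand{\luc}{\mathscr{LUC}}
\newcommand{\ruc}{\mathscr{RUC}}
\newcommand{\wap}{\mathscr{WAP}}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Veech's and Pym's Theorems]{Semigroup compactifications without the Three Sets Lemma: Veech's and Pym's Theorems and strongly prime points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Filali and Galindo extended Veech's Theorem and Pym's Local Structure Theorem to the spectrum $G^\A$ of a left invariant algebra $\A(G)$ of functions on a group $G$. We give short, self-contained proofs of both extensions in their full generality. For Veech's property we use one maximal set and no colouring, so the Three Sets Lemma is not needed. For the local structure we use no results on interpolation sets.

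We also recover their characterizations of strongly prime points. Their theorem on the supports of invariant means is obtained, for a larger class of algebras, directly from dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

A topological group $G$ acts on the spectrum $G^\A$ of each unital, left translation invariant $C^*$-algebra $\A(G)$ of bounded continuous functions on $G$. For the algebra $\luc(G)$ of right uniformly continuous functions, two classical theorems describe this action.

\begin{theorem}[Veech's Theorem, \cite{V}]\label{veech}
A locally compact group $G$ acts freely on $G^\luc$.
\end{theorem}

\begin{theorem}[Pym's Local Structure Theorem, \cite{Pym}]\label{pym}
In a locally compact group $G$, take an open, symmetric, relatively compact neighbourhood $U$ of the identity $e$, and a maximal set $X$ for which the translates $Ut$, $t\in X$, are pairwise disjoint. The closure $\overline X$ in $G^\luc$ is a copy of $\beta X$. If $V$ is an open neighbourhood of $e$ whose closure lies in $U$, then $V\overline X$ is an open copy of $V\times\beta X$. As $U$ and $X$ vary, the sets $\overline X$ cover $G^\luc$.
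\end{theorem}

The main results of Filali and Galindo in \cite{FG} extend both theorems to $G^\A$, at the points in the closure of a right uniformly discrete $\A(G)$-set. Their $\A$-Veech's Theorem holds for every topological group and every algebra as above. Their $\A$-Local Structure Theorem holds when $G$ is locally compact and $\A(G)\subseteq\luc(G)$. These are Theorems \ref{Aveech} and \ref{Alocal} below, and our purpose is to simplify their proofs.

The usual proofs of Veech's property colour a uniformly discrete set with finitely many colours, so that a given element of $G$ moves each colour class away from itself. In \cite{Pym} and \cite{FG} the colouring comes from the Three Sets Lemma (see \cite{K}). Kechris, Pestov and Todorcevic \cite{KPT} colour a graph of bounded degree instead, and so do Matte Bon and Tsankov \cite{MT}; the bound on the degree comes from local compactness. An extension of Theorem \ref{veech} to a wider class of groups is given in \cite{DLY}. Alaste \cite{Al} has also published a short proof of Theorem \ref{veech}. We have not been able to consult that note, and claim no priority over it for the classical case.

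Our proof needs no colouring. Given the uniformly discrete set $T$, an element $s\ne e$ and a small neighbourhood $V$ of $e$, we take a maximal $S\subseteq T$ with $sS\cap VS=\emptyset$. Maximality forces any fixed point of $s$ in $\overline T$ into $\overline S$, and disjointness keeps it out of $\overline S$.

The device of a maximal set disjoint from its image is not new. We take it from the proof of Frol\'{\i}k's theorem \cite{Fr} on homeomorphisms of extremally disconnected spaces, as presented by Arhangel'skii \cite{Ar}. The connection between the theorems of Frol\'{\i}k and Veech is also known: Le Boudec and Tsankov \cite{LT} prove a common generalization for locally compact groups, using pseudo-norms and a topometric structure. Our observation is that, once thickened by $V$, the device applies directly to $\A(G)$-sets in any topological group.

Sections \ref{prelim} and \ref{sets} contain the notation and two elementary lemmas. The two main theorems are proved in Sections \ref{sec:veech} and \ref{sec:pym}; they use only the first of these lemmas. The last two sections treat the applications made in \cite{FG}. Section \ref{sec:sp} gives a direct route to the characterizations of strongly prime points. Section \ref{sec:means} locates the supports of invariant means by an argument that uses neither strongly prime points nor $\A(G)$-sets.

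\section{The algebras $\A(G)$ and the action on $G^\A$}\label{prelim}

Our terminology is that of \cite{BJM} and \cite{FG}. The group $G$ is always Hausdorff, and $\CB(G)$ is the algebra of its bounded continuous complex functions. We put ${}_sf(t)=f(st)$ and $f_s(t)=f(ts)$. A function $f\in\CB(G)$ lies in $\luc(G)$ if $s\mapsto{}_sf$ is norm continuous, and in $\ruc(G)$ if $s\mapsto f_s$ is. It lies in $\wap(G)$ if $\{{}_sf:s\in G\}$ is relatively weakly compact.

By $\A(G)$ we always mean a unital, left translation invariant $C^*$-subalgebra of $\CB(G)$. Its spectrum $G^\A$ is compact, and $f^\A$ denotes the Gelfand transform of $f\in\A(G)$. Evaluation maps $G$ onto a dense subset of $G^\A$, not necessarily injectively. For $E\subseteq G$ we write $\overline E$ for the closure in $G^\A$ of the image of $E$, and $\cl_G E$ for the closure in $G$.

The formula $(sx)(f)=x({}_sf)$ defines an action of $G$ on $G^\A$ by homeomorphisms, and $s\overline E=\overline{sE}$. When $\A(G)\subseteq\luc(G)$ the action is jointly continuous, because
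\[
|(sx)(f)-(ty)(f)|\le\|{}_sf-{}_tf\|+|x({}_tf)-y({}_tf)|.
\]
In that case $K\overline E$ is compact for every compact $K\subseteq G$, and hence
\begin{equation}\label{compact}
\overline{KE}=K\overline E.
\end{equation}

\section{$\A(G)$-sets}\label{sets}

We recall the sets to which the theorems apply.

\begin{definition}[\cite{FG}]\label{def}
Let $T\subseteq G$.
\begin{enumerate}
\item Given a neighbourhood $U$ of $e$, the set $T$ is \emph{right $U$-uniformly discrete} if the sets $Ut$, $t\in T$, are pairwise disjoint. It is \emph{right uniformly discrete} if this holds for some $U$.
\item $T$ is an \emph{$\A(G)$-set} if each open neighbourhood $U$ of $e$ contains $\cl_GV$ for some open neighbourhood $V$ of $e$ with the following property: for every $S\subseteq T$, some $h\in\A(G)$ equals $1$ on $VS$ and $0$ off $US$.
\end{enumerate}
\end{definition}

The main proofs use condition (ii) only through the next lemma.

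\begin{lemma}\label{sep}
Let $S$ be a subset of an $\A(G)$-set, and let $W$ be a neighbourhood of $u\in G$. If $E\subseteq G$ is disjoint from $WS$, then $\overline E$ is disjoint from $u\overline S$.
\end{lemma}

\begin{proof}
After translating by $u^{-1}$, we may assume that $u=e$. The definition gives $h\in\A(G)$ equal to $1$ on $S$ and to $0$ on $E$. Then $h^\A$ is $1$ on $\overline S$ and $0$ on $\overline E$.
\end{proof}

The following standard facts serve only to deduce Theorems \ref{veech} and \ref{pym}, and in Section \ref{sec:sp}. The argument for (ii) is Pym's \cite{Pym}.

\begin{lemma}\label{supply}
Let $G$ be locally compact.
\begin{enumerate}
\item Every subset of $G$ is an $\luc(G)$-set.
\item If $\A(G)\subseteq\luc(G)$, then each $x\in G^\A$ lies in the closure of a maximal right $U$-uniformly discrete set, for some open, symmetric, relatively compact neighbourhood $U$ of $e$.
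\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $U$, take a continuous $\varphi\colon G\to[0,1]$ with compact support in $U$, equal to $1$ on an open neighbourhood $V$ of $e$. For $S\subseteq G$ put $h(g)=\sup_{t\in S}\varphi(gt^{-1})$, with $h=0$ if $S$ is empty. Then $h$ is $1$ on $VS$ and $0$ off $US$. It lies in $\luc(G)$ because $\|{}_sh-h\|\le\|{}_s\varphi-\varphi\|$.

(ii) Take any open, symmetric, relatively compact neighbourhood $W$ of $e$ and a maximal right $W$-uniformly discrete set $X$. Then $G=W^2X$, so \eqref{compact} gives $x\in u\overline X=\overline{uX}$ for some $u\in\cl_G(W^2)$. The set $uX$ is maximal right $uWu^{-1}$-uniformly discrete.
\end{proof}

\section{Veech's Theorem}\label{sec:veech}

Freeness of the action was proved by Ellis \cite{E} for discrete groups and by Veech \cite{V} for locally compact ones. The following general form is \cite[Theorem 5.2]{FG}.

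\begin{theorem}[$\A$-Veech's Theorem]\label{Aveech}
Let $G$ be any topological group and $\A(G)$ any unital, left translation invariant $C^*$-subalgebra of $\CB(G)$. If $T$ is a right uniformly discrete $\A(G)$-set, then no element $s\ne e$ of $G$ fixes a point of $\overline T$.
\end{theorem}

\begin{proof}
Let $T$ be right $U$-uniformly discrete. Choose a symmetric neighbourhood $V\subseteq U\cap sUs^{-1}$ of $e$ with $s\notin V$. By Zorn's Lemma there is a set $S\subseteq T$ which is maximal subject to
\[
sS\cap VS=\emptyset.
\]
Adjoining any $t\in T\setminus S$ to $S$ destroys this property. Since $st\notin Vt$, either $st\in VS\subseteq US$ or $t\in VsS\subseteq sUS$. Hence
\begin{equation}\label{cover}
T\subseteq US\cup s^{-1}US\cup sUS.
\end{equation}

Suppose that $x\in\overline T$ and $sx=x$. By \eqref{cover}, one of $x$, $sx$, $s^{-1}x$ lies in $\overline{US}$; that is, $x\in\overline{US}$. As $US$ is disjoint from $U(T\setminus S)$, Lemma \ref{sep} gives $x\notin\overline{T\setminus S}$. So $x\in\overline S$, and therefore $x=sx\in\overline{sS}$. But $sS$ is disjoint from $VS$, so $\overline{sS}\cap\overline S=\emptyset$ by Lemma \ref{sep}. This is a contradiction.
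\end{proof}

Theorem \ref{veech} follows at once, by Lemma \ref{supply}.

\begin{remark}
The proof in \cite{FG} replaces translation by $s$ with a partial map of $T$, and checks that this map is well defined, injective and without fixed points. It then invokes the Three Sets Lemma, and treats separately the points outside the domain of the map. The inclusion \eqref{cover} replaces all these steps, including the proof of the Three Sets Lemma itself.
\end{remark}

\section{Pym's Theorem}\label{sec:pym}

The next statement contains \cite[Theorem 6.2]{FG}, where $V$ is a neighbourhood of $e$ with $\cl_GV\subseteq U$. Our argument for openness is a shortened form of that of \cite[Theorem 6.1]{FG}. Injectivity is derived in \cite{FG} from a result of \cite{FG1} on unions of approximable interpolation sets. Here it comes from Lemma \ref{sep}.

\begin{theorem}[The $\A$-Local Structure Theorem]\label{Alocal}
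Let $G$ be locally compact and $\A(G)$ a unital, left translation invariant $C^*$-subalgebra of $\luc(G)$. Let $T$ be a right $U$-uniformly discrete $\A(G)$-set, with $U$ open, and let $T_1\subseteq T$. Then $\overline{T_1}$ is homeomorphic to $\beta T_1$. For every open $V\subseteq U$, the set $V\overline{T_1}$ is open in $G^\A$, and the action maps $V\times\overline{T_1}$ homeomorphically onto it.
\end{theorem}

\begin{proof}
The hypotheses pass to subsets of $T$, so we may assume that $T_1=T$. By Lemma \ref{sep}, disjoint subsets of $T$ have disjoint closures. The canonical continuous surjection $\beta T\to\overline T$ is therefore injective, and so a homeomorphism. In particular, the sets $W\times\overline S$, with $W\subseteq V$ open and $S\subseteq T$, form a base of $V\times\overline T$. It remains to show that the continuous map $V\times\overline T\to G^\A$, $(u,x)\mapsto ux$, is open and injective.

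Let $W\times\overline S$ be a basic set, let $u\in W$, and let $K\subseteq W$ be a compact neighbourhood of $u$. Lemma \ref{sep}, the equality $\overline G=G^\A$ and \eqref{compact} give, in turn,
\[
u\overline S\subseteq G^\A\setminus\overline{G\setminus KS}\subseteq\overline{KS}=K\overline S\subseteq W\overline S.
\]
Thus $W\overline S$ is a neighbourhood of each of its points, and the map is open.

Distinct points $(u,x)$ and $(v,y)$ lie in basic sets $W\times\overline S$ and $W'\times\overline{S'}$ with $W\cap W'=\emptyset$ or $S\cap S'=\emptyset$. Multiplication is injective on $U\times T$, so $vS'$ is disjoint from $WS$. By Lemma \ref{sep}, $v\overline{S'}$ is disjoint from $u\overline S$, and hence $vy\ne ux$.
\end{proof}

Theorem \ref{pym} follows, again by Lemma \ref{supply}.

\section{Strongly prime points}\label{sec:sp}

From now on $G$ is locally compact and noncompact, and $C_0(G)\subseteq\A(G)\subseteq\luc(G)$. We also assume that $\A(G)$ is \emph{admissible}: it is invariant under translations on both sides, and contains the function $s\mapsto f^\A(sy)$ whenever $f\in\A(G)$ and $y\in G^\A$.

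We use the following basic facts (see \cite{BJM}). The action extends to a semigroup multiplication on $G^\A$ for which all the maps $x\mapsto xy$ are continuous. In $G^\wap$ the maps $y\mapsto xy$ are continuous too. The group $G$ embeds as an open subgroup, and $G^*=G^\A\setminus G$ is a closed two-sided ideal. A set $E\subseteq G$ is relatively compact in $G$ exactly when $\overline E\cap G^*=\emptyset$.

A point of $G^\A$ is \emph{strongly prime} if it lies outside $\overline{G^*G^*}$. A set $E\subseteq G$ is \emph{right translation-compact} if, whenever $L\subseteq G$ is not relatively compact, $\bigcap_{b\in F}b^{-1}E$ is relatively compact for some finite $F\subseteq L$. Using $Eb^{-1}$ instead defines \emph{left} translation-compact sets, and \emph{translation-compact} means both. These properties pass to subsets. The algebra $\luc_*(G)$ of \cite{FG} consists of the $f\in\luc(G)$ for which $f^\luc$ is constant on the subset $G^*G^*$ of $G^\luc$. Both $\luc_*(G)$ and $\wap(G)$ contain $C_0(G)$.

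The ideas in the next two lemmas are due to Filali and Galindo; see \cite[Lemma 4.13 and Theorem 7.1]{FG} and \cite[Lemma 4.3]{FG1}. We prove the lemmas in full, and then show that they yield the characterizations without any study of $\luc_*(G)$- or $\wap(G)$-interpolation sets.

\begin{lemma}\label{tc}
Let $O\subseteq G^\A$ be open and let $E\subseteq G$.
\begin{enumerate}
\item If $O\cap G$ is right translation-compact, then $O\cap G^*G^*=\emptyset$.
\item If $\overline E\cap G^*G^*=\emptyset$, then $E$ is right translation-compact. When $\A(G)=\wap(G)$, it is left translation-compact as well.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $xy\in O$ with $x,y\in G^*$. The set $L=\{b\in G:by\in O\}$ is the trace on $G$ of a neighbourhood of $x$. For finite $F\subseteq L$, the set $\bigcap_{b\in F}b^{-1}(O\cap G)$ is the trace of a neighbourhood of $y$. None of these sets is relatively compact, contrary to the hypothesis.

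(ii) Suppose that $L$ witnesses the failure of right translation-compactness. The compact sets $G^*\cap\overline{b^{-1}E}$, $b\in L$, have the finite intersection property, so they share a point $y$. Then $Ly\subseteq\overline E$, and continuity gives $xy\in\overline E$ for any $x\in\overline L\cap G^*$, a contradiction. In $G^\wap$ multiplication is separately continuous, so the argument also works with the sides exchanged.
\end{proof}

\begin{lemma}\label{wap}
If $h\in\luc(G)\cap\ruc(G)$ vanishes off a translation-compact set $E$, then $h\in\wap(G)$.
\end{lemma}

\begin{proof}
By Grothendieck's criterion (\cite{Gr}; see also \cite{BJM}), a function $h\in\CB(G)$ lies in $\wap(G)$ if and only if
\[
\lim_m\lim_nh(s_mt_n)=\lim_n\lim_mh(s_mt_n)
\]
for all sequences $(s_m)$, $(t_n)$ in $G$ for which these limits exist. If $(s_m)$ clusters at some $s\in G$, then along a subnet $h(s_mt_n)\to h(st_n)$ uniformly in $n$, so the limits agree. The same holds if $(t_n)$ clusters in $G$.

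Otherwise, no tail of either sequence is relatively compact. Suppose that the left side is nonzero. Then $(s_m)$ has a tail $L$ such that each $b^{-1}E$, $b\in L$, contains a tail of $(t_n)$. So does every finite intersection of these sets, contrary to right translation-compactness. Thus the left side is $0$. By symmetry, so is the right side.
\end{proof}

Recall that $G$ is an $SIN$-group if its left and right uniformities agree. Then $\luc(G)=\ruc(G)$. The following statement combines \cite[Theorems 7.9 and 7.10]{FG}.

\begin{theorem}\label{prime}
Suppose that one of the following holds:
\begin{enumerate}
\item $\luc_*(G)\subseteq\A(G)$;
\item $G$ is an $SIN$-group and $\A(G)=\wap(G)$;
\item $G$ is Abelian and $\wap(G)\subseteq\A(G)$.
\end{enumerate}
Then $p\in G^\A$ is strongly prime if and only if there are a relatively compact neighbourhood $V$ of $e$ and a right $V$-uniformly discrete set $T$ with $p\in\overline T$, such that $VT$ is right translation-compact in case \textup{(i)}, and translation-compact in cases \textup{(ii)} and \textup{(iii)}.
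\end{theorem}

\begin{proof}
Let $p$ be strongly prime. By Lemma \ref{supply}(ii), $p\in\overline X$ for some $U$ and some right $U$-uniformly discrete set $X$. Joint continuity gives a compact neighbourhood $V\subseteq U$ of $e$ and a closed neighbourhood $C$ of $p$ with $VC\cap G^*G^*=\emptyset$. Put $T=X\cap C$. Then $p\in\overline T$ and $\overline{VT}=V\overline T\subseteq VC$, so Lemma \ref{tc}(ii) applies to $VT$. This settles all three cases, since the left and right notions agree when $G$ is Abelian.

Conversely, given $V$ and $T$, take $h\in\luc(G)$ equal to $1$ on $T$ and to $0$ off $VT$, by Lemma \ref{supply}(i). In case (i), Lemma \ref{tc}(i) applied to the open set $\{h^\luc\ne0\}$ of $G^\luc$ shows that $h\in\luc_*(G)$. In the other cases, $h\in\wap(G)$ by Lemma \ref{wap}. So $h\in\A(G)$ in every case. The set $\{h^\A\ne0\}$ is then an open neighbourhood of $p$, and it misses $G^*G^*$ by Lemma \ref{tc}(i).
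\end{proof}

\begin{remark}
The statement of \cite[Theorem 7.10]{FG} mentions only right translation-compactness, but its proof uses both sides. Both are needed in case (ii). Let $G$ be the discrete free group on $a_1,b_1,a_2,b_2,\dots$, and let $T=\{a_mb_n:n\le m\}$. If $g\ne e$ and $ga_mb_n\in T$, then the reduced word $g$ ends in $a_m^{-1}$. So $T\cap g^{-1}T$ is finite, and $T$ is right translation-compact. However, if $x$ and $y$ are cluster points of $(a_m)$ and $(b_n)$ in $G^\wap$, then $xb_n\in\overline T$ for all $n$, and so $xy\in\overline T\cap G^*G^*$.
\end{remark}

\section{Supports of invariant means}\label{sec:means}

A left invariant mean on $\A(G)$ is the same as a $G$-invariant regular Borel probability measure on $G^\A$. Extending a result of Dales, Lau and Strauss \cite{DLS}, Filali and Galindo \cite[Theorem 8.3]{FG} showed that its support lies in $\overline{G^*G^*}$ in cases (i) and (iii) of Theorem \ref{prime}. They combine that theorem with the openness of the sets $V\overline T$ and an inductive construction of sets of positive measure. The familiar argument that invariant measures do not charge wandering sets gives the conclusion directly, and for more algebras.

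\begin{theorem}\label{means}
Let $G$ be a noncompact locally compact group and $\A(G)$ any admissible algebra with $C_0(G)\subseteq\A(G)\subseteq\luc(G)$. The support $M$ of a left invariant mean $\mu$ on $\A(G)$ is a closed left ideal of $G^\A$, and
\[
M=\overline{G^*M}\subseteq\overline{G^*G^*}.
\]
\end{theorem}

\begin{proof}
The set $M$ is closed and $G$-invariant, so it is a left ideal and contains $\overline{G^*M}$. Fix a compact neighbourhood $K$ of $e$, and choose $s_n\in G\setminus\bigcup_{m<n}Ks_m$ recursively. All cluster points of $(s_n)$ in $G^\A$ then lie in $G^*$.

Let $f\in\A(G)$ be nonnegative, with $f^\A=0$ on $G^*M$. For $y\in M$, the continuous function $x\mapsto f^\A(xy)$ vanishes on $G^*$, so $f^\A(s_ny)\to0$. By invariance and dominated convergence,
\[
\mu(f)=\int_Mf^\A(s_ny)\,d\mu(y)\longrightarrow0.
\]
Thus $f^\A=0$ on $M$, and Urysohn's Lemma gives $M\subseteq\overline{G^*M}$. Since $G^*$ is a closed ideal, it follows that $M\subseteq G^*$, and therefore $M=\overline{G^*M}\subseteq\overline{G^*G^*}$.
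\end{proof}

\end{document}
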